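\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \la{\langle}
\def \ra{\rangle}
\def \one{\mathbf{1}}
\def \ep{\epsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Prescribing the Spectrum of Infinite Unweighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which spectra occur for the Laplacian of an infinite, locally finite, connected graph without weights. Every countable set of positive numbers whose gaps tend to zero at infinity is shown to be exactly the set of eigenvalues of such a graph, with a complete system of eigenfunctions. If the set is bounded away from zero, then sufficiently small gaps are enough, while bounded gaps are not. As a consequence, every closed subset of $[0,\infty)$ is the essential spectrum of a graph.
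\end{abstract}

\maketitle

\section{Introduction}
This paper asks which sets arise as the spectrum of the Laplacian $\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$ of an infinite, locally finite, connected graph. Wojciechowski \cite{Woj} and Keller \cite{Kel} found geometric conditions under which this operator has empty essential spectrum, so that its spectrum is a sequence of eigenvalues. Later work related the growth of this sequence to that of the valences \cite{Gol,BGK,KMP}. These results leave open which sequences, and which essential spectra, actually occur. Since $\Delta$ is an integer matrix with finitely many non-zero entries in each row, one might expect strong arithmetic restrictions.

Our main result, stated in the second section, is that no restriction remains once the gaps of the spectrum tend to zero. Every sequence $0<\lambda_1<\lambda_2<\dots\to\infty$ with $\lambda_{k+1}-\lambda_k\to0$ is exactly the spectrum of a connected graph. The theorem also allows the eigenvalues to accumulate, and so it determines all possible essential spectra. In the same section we show that the hypothesis cannot be weakened to bounded gaps.

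The result should be compared with the theorem of Colin de Verdi\`ere \cite{CdV}, which prescribes finitely many eigenvalues of a manifold, and with that of Hempel, Seco and Simon \cite{HSS}, which prescribes the essential spectrum of a Neumann Laplacian; see also \cite{BK}. On infinite graphs, spectra have been prescribed by choosing real matrix entries or weights \cite{HK,Kha,KM}. All of these constructions adjust continuous parameters, and an unweighted graph has none. For unweighted graphs, finitely many extreme adjacency eigenvalues can be prescribed as limits \cite{She,AW,DM}, and arithmetic restrictions are known for cubic graphs \cite{KS}. We know of no earlier general theorem which prescribes the entire spectrum of an unweighted graph.

The proof occupies the last three sections. In the third section we build finite graphs which have one prescribed small eigenvalue, all other eigenvalues being large and well separated. Here we use the eigenvectors of threshold graphs \cite{Mer}. These finite graphs play the role of the rooms in \cite{HSS}.

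In the fourth section we replace the missing continuous parameters. An edge from $x$ to a vertex of large valence $z$ lowers an eigenvalue $\mu$ with eigenfunction $\phi$ by about $\phi(x)^2/(z-\mu)$, so the choice of $z$ gives a fine adjustment of $\mu$. Each eigenvalue needs infinitely many adjustments, while each vertex can carry only finitely many edges. We overcome this by an identity which transfers the adjustments to ever more distant vertices.

In the final section we adjust all eigenvalues by a greedy procedure. For a single eigenvalue, a greedy construction appears in the work of Shearer \cite{She}.

\section{The Inverse Spectral Problem}
\subsection{Preliminaries}
All graphs are locally finite and have no loops, multiple edges or weights. We write $V$ for the vertex set, $m(x)$ for the valence of $x$ and $A$ for the adjacency operator, so that $\Delta=m-A$. The Laplacian is self-adjoint on $\{f\in\ell^2(V)\mid \Delta f\in\ell^2(V)\}$, see \cite{Woj07,Woj}. If the graph is infinite and connected, then $0$ is not an eigenvalue, by the maximum principle.

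Functions are real-valued. For a finite set $w$ of vertices we put $f(w)=\sum_{x\in w}f(x)$. The symmetric bilinear form of a quadratic form $Q$ is written $Q(f,f')$. For $\Lambda\subset\mathbf R$ let
\[ \gap(\Lambda)=2\limsup_{E\to\infty}\dist(E,\Lambda). \]
For a sequence increasing to infinity this equals $\limsup(\lambda_{k+1}-\lambda_k)$.

\subsection{Prescribing the Eigenvalues}

\begin{theorem}\label{main}
For every $a>0$ there exists $\gamma(a)>0$ with the following property. Let $\Lambda\subset(0,\infty)$ be countable. Suppose that either $\gap(\Lambda)=0$, or $\Lambda\subset[a,\infty)$ and $\gap(\Lambda)\le\gamma(a)$. Then there exist a connected graph and an orthonormal basis $\{\phi_\lambda\}_{\lambda\in\Lambda}$ of $\ell^2(V)$ such that $\Delta\phi_\lambda=\lambda\phi_\lambda$ for all $\lambda\in\Lambda$.
\end{theorem}

\begin{remark}
The theorem applies to $\{k^\alpha\mid k\ge1\}$ for $0<\alpha<1$ and to $\{a+k\gamma(a)\mid k\ge0\}$. Applied to $\{\log k\mid k\ge2\}$, it gives a graph whose heat kernel satisfies $\sum_xp_t(x,x)=\zeta(t)-1$ for $t>1$. By a theorem of Littlewood \cite[Chapter IX]{Tit}, the gaps between the ordinates of the zeros of $\zeta$ tend to zero. Hence the set of positive ordinates is also the spectrum of a graph.
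\end{remark}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[1)] Every closed set $F\subset[0,\infty)$ is the essential spectrum of a connected graph.
\item[2)] A closed set $F\subset[0,\infty)$ with $\gap(F)=0$ is the spectrum of a connected graph if and only if $0$ is not an isolated point of $F$.
\item[3)] Let $H\ge0$ be an injective self-adjoint operator on a separable Hilbert space. If $H$ has pure point spectrum and $\gap(\sigma(H))=0$, then $H$ is unitarily equivalent to the Laplacian of a possibly disconnected graph.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1), let $\Lambda$ consist of the numbers $\sqrt k$, $k\ge1$, and, for each $k$, of the odd multiples of $2^{-k}$ in $(0,k]$ which lie within $2^{-k}$ of $F$. Its set of accumulation points is $F$. For 2), take a countable dense subset of $F\setminus\{0\}$. The condition is necessary because $0$ is not an eigenvalue.

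For 3), choose a sequence of eigenvalues increasing to infinity with gaps tending to zero, and split it according to the power of $2$ dividing the index. Adding the other eigenvalues to one of the parts, we partition the distinct eigenvalues into sets $\Lambda_1,\Lambda_2,\dots$ with $\gap(\Lambda_i)=0$. Put the $k$-th additional copy of each $\lambda\in\Lambda_i$ into $\Lambda_{i+k}$ and take the disjoint union of the corresponding graphs.
\end{proof}

\subsection{Obstructions}
We now show that the gaps have to be small. By the first statement below, no value $\gamma(a)=c>1$ works for all $a$. By the second, bounded gaps are insufficient for every $a$. The count used for the first is similar to one in \cite{KMP}.

\begin{proposition}
Consider infinite connected graphs with discrete spectrum $\lambda_1\le\lambda_2\le\dots$ satisfying $\lambda_k\ge ck$ for all $k\ge2$.
\begin{enumerate}
\item[1)] If $c>1$, then $\lambda_1$ is bounded below by a positive number depending only on $c$.
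\item[2)] If $\lambda>0$ is not an integer and $c$ is large enough in terms of $\lambda$, then $\lambda_1\ne\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
For 1), choose $0<\delta<1/4$ with $(1+\delta)/(1-\delta)<c$ and suppose that $\lambda_1<\delta^4/8$. Let $\alpha$ be the infimum of $L/\sum_{x\in D}m(x)$ over finite non-empty sets $D$, where $L$ is the number of edges leaving $D$. Cheeger's inequality $\lambda_1\ge\alpha^2/2$ (see \cite{DK} and \cite[Section 4.2]{Woj}) gives a set $D$ of $N$ vertices with $L\le\frac12\delta^2(N^2+L)$. Thus $1\le L\le\delta^2N^2$. Hence $k\ge(1-\delta)N\ge2$ vertices of $D$ have at most $\delta N$ neighbors outside $D$. For $f$ supported on these vertices, $\la\Delta f,f\ra\le(1+\delta)N\|f\|^2$. Therefore $\lambda_k<ck$, a contradiction.

For 2), the valences tend to infinity since the spectrum is discrete. Number the vertices so that $m_1\le m_2\le\dots$. The min-max principle gives $\lambda_k\le2m_k$, so $m_k\ge ck/2$ for $k\ge2$. Since $\sum_{j\sim k}j^{-1/2}\le2\sqrt{m_k}$, Schur's test gives $\lambda_1\ge\inf_k(m_k-2\sqrt{km_k})$. If $\lambda_1=\lambda$ and $c$ is large, this forces $m_1-2\sqrt{m_1}\le\lambda$, which bounds $m_1$ in terms of $\lambda$. Evaluating $(\Delta-\lambda_1)(\Delta-\lambda_2)\ge0$ at the first vertex gives $0\le m_1-\lambda\le m_1/(2c-m_1)$. This is impossible for large $c$.
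\end{proof}

\section{Finite Blocks}
\subsection{Brooms}
Let $J$ be a symmetric operator with cyclic vector $e$ on a Euclidean space of dimension at most $N-2$. Let $b_1,\dots,b_N$ be distinct numbers outside the spectrum of $J$. Put $J'=J\oplus\operatorname{diag}(b_1,\dots,b_N)$ and $e'=(e,1,\dots,1)$. We call
\[ M(t)=\begin{pmatrix}J'&-e'\\-e'^{\,T}&t\end{pmatrix} \]
a \emph{broom}. Its last coordinate is the \emph{center}, and the coordinates belonging to the $b_j$ are the \emph{leaves}.

\begin{lemma}\label{broom}
\begin{enumerate}
\item[1)] $\det(M(t)-\theta)$ is irreducible as a polynomial in $t$ and $\theta$.
\item[2)] The eigenvalues of $M(t)$ are simple. As $t\to\infty$, all but the largest increase strictly to finite limits. The largest exceeds $t$ by a positive amount which tends to zero.
\item[3)] For each normalized eigenvector there is a quadratic form in the leaf coordinates which is $1$ on it and $0$ on the other eigenvectors.
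\end{enumerate}
\end{lemma}
\begin{proof}
The determinant equals $\det(J'-\theta)\big(t-\theta-\la e',(J'-\theta)^{-1}e'\ra\big)$. Since $e'$ is cyclic for $J'$, every eigenvalue of $J'$ is simple and is a pole of the second factor. So the determinant is linear in $t$ with coprime coefficients, which gives 1). Its roots strictly interlace the poles, and 2) follows from the same formula.

The eigenvector for $\theta$ has leaf coordinates $c_\theta/(b_j-\theta)$ with $c_\theta\ne0$. The functions $1/(b_j-\theta)$ span the quotients $p(\theta)/\prod_j(b_j-\theta)$ with $\deg p<N$. Their pairwise products therefore span the quotients $p(\theta)/\prod_j(b_j-\theta)^2$ with $\deg p\le2N-2$. There are at most $2N-1$ eigenvalues, so 3) follows by interpolation.
\end{proof}

\subsection{Construction of the Blocks}
Each vertex will carry an integer $d(x)\ge m(x)$, its \emph{height}. This is the valence it will have in the final graph.

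\begin{proposition}\label{block}
For every $a>0$ there exists $K=K(a)\ge1$ with the following property. Let $\lambda\ge a$, let $n$ be a power of $4$ which is large enough in terms of $a$ and $\lambda$, and let $|\lambda'-\lambda|\le n^{-1/2}$. Then there is a connected graph with at most $4n$ vertices, with heights $d$ in $[n/3,2n]$, and with vertex sets $S\subset I$ and $P$, such that the following hold for $B=d-A$.
\begin{enumerate}
\item[1)] $|I|=n$, $|S|=\lfloor n/\log^3n\rfloor$ and $d-m\ge\log^2n$ on $S$. Moreover, $P\cap I=\emptyset$ and $\|\one_PA\|\le K$.
\item[2)] The lowest eigenvalue of $B$ is within $n^{-0.99}$ of $\lambda'$. It has a normalized eigenfunction within $n^{-0.99}$ of $n^{-1/2}\one_I$.
\item[3)] The other eigenvalues $\nu_i$ are simple, lie in $[n/3,2n]$, and have distance at least $1/K$ from each other and from $\mathbf Z$.
\item[4)] For each of these $\nu_i$ there is a quadratic form $Q_i$, a sum of at most $K$ terms $qf(u)f(v)$ with $|q|\le K$, $u,v\in P$ and $|d(u)-\nu_i|,|d(v)-\nu_i|\le K$. The corresponding normalized eigenfunctions $e_j$ satisfy $\sum_i|Q_i(e_j)-\delta_{ij}|\le10^{-3}$.
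\end{enumerate}
\end{proposition}
We call this graph a \emph{block of size $n$} and the elements of $P$ its \emph{ports}.

\begin{proof}
Let $s$ be the least power of $2$ with $s\ge\max\{4,2/a\}$, and let $r$ be a large even number to be chosen. In this proof, $C$ depends only on $s$. The symbols $O$ and $o$ refer to $n\to\infty$ with $s,r,\lambda$ fixed.

\emph{Step 1: the cells.} Let $N\in\{s+2,s+4\}$. A \emph{cell} is the tree formed by a path with $s$ vertices, a center adjacent to the last vertex of the path, and $N$ leaves adjacent to the center. Let $\Delta_s$ be the Laplacian of the path, $\one$ its indicator and $e$ the delta function at its last vertex. Let $M$ be the broom with $J=\Delta_s+ee^T$ and $b_j=s+5+j$. Let $M^+=M+\one\one^T$, and let $M^\circ$ be the compression of $M$ to $\one^\perp$. The eigenvalues of $\Delta_s$ are simple and less than $4$, and its eigenfunctions do not vanish at the ends. Adding $ee^T$ does not affect cyclicity of $e$. Thus $M$, $M^+$ and $M^\circ$ are all brooms.

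By Lemma \ref{broom} and Hilbert's irreducibility theorem \cite[Chapter 9]{Lan}, there is an integer $t$ for which the six characteristic polynomials, three for each $N$, are irreducible over $\mathbf Q$. Their roots are then irrational and pairwise incongruent modulo $1$. Indeed, if two roots differ by an integer $k$, then their polynomials are translates of each other. So they have the same degree $D$, and their traces differ by $kD$. But only $M$ and $M^+$ with the same $N$ have equal degree, and their traces differ by $s<D$.

Let $M^*$ be the broom with $J=\lambda-\lfloor\lambda\rfloor$, $e=1$ and $b=(2,3,4)$. By Lemma \ref{broom}, if its central entry is a large integer, then no eigenvalue is congruent modulo $1$ to $0$ or to one of the roots above. By compactness of $[0,1]$, we can take this entry from a finite set depending only on $s$. We can do so in such a way that these distances modulo $1$, and the distances between the eigenvalues of $M^*$, are at least $1/C$, and the forms of Lemma \ref{broom} have coefficients at most $C$.

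\emph{Step 2: the graph.} Let $F$ be a connected graph with $r$ vertices and distinct integer Laplacian eigenvalues \cite{FKMN}. One is obtained from a single edge by repeatedly adding an isolated vertex and then a vertex adjacent to all others.

The block has two halves, one for each value of $N$. A half consists of pieces numbered $0,1,\dots,p$, where $p=n/(2s)-r$ is even. Piece $0$ is the Cartesian product of a cell with $F$ and carries the matrix $M\otimes1+1\otimes\Delta_F$. Every other piece is a cell and carries $M$. Let $\mathcal M$ be the direct sum of these matrices over both halves.

In each half let $I_k$ be the set of path vertices of piece $k$, and put $X_k=I_0\cup\dots\cup I_k$, so that $|X_k|=s(r+k)$. For odd $k$, join every vertex of $I_k$ to every vertex of $X_{k-1}$. Also join the sets $X_p$ of the two halves completely, and let $I$ be their union. Let $t_k$ be the number of these joining edges at a vertex of $I_k$. Let $L$ act on $I$ as the Laplacian of the joining edges, and on the rest of piece $k$ as multiplication by $t_k$. We have $t_0\le3n/4$ and
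\[ t_k=t_0-sk/2\ge n/2\quad(k\text{ even}),\qquad t_k=n-s-s(p-k+1)/2\quad(k\text{ odd}). \]
A complete orthogonal system of eigenfunctions of $L$ is given by:
\begin{itemize}
\item functions on piece $k$ with sum zero over $I_k$, with eigenvalue $t_k$;
\item $\chi_k=\one_{I_k}-s|X_{k-1}|^{-1}\one_{X_{k-1}}$ for $k\ge1$, with eigenvalue $t_k$ for even $k$ and $t_k+s$ for odd $k$;
\item $\psi_+=n^{-1/2}\one_I$, with eigenvalue $0$, and the function $\psi_-$ obtained by changing its sign on the second half, with eigenvalue $n$.
\end{itemize}
The eigenvalues are integers of multiplicity $O(1)$.

Next let $\kappa$ be equal to an integer $\kappa_k\ge0$ on piece $k$. We take $\kappa_k=0$ except for odd $k>p/2$ in the first half. Along these $k$, we take $\kappa_k$ non-decreasing, equal to $\lceil\log^2n\rceil$ on the last $\lceil n/(s\log^3n)\rceil$ of them and $O(1)$ on the others, in such a way that
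\begin{equation}\label{mean}
\la(\mathcal M+\kappa)\psi_\pm,\psi_\pm\ra=\frac1s+\frac sn\sum_k\kappa_k=\lambda'+O(1/n).
\end{equation}
This is possible since $\lambda-1/s\ge a/2$. Choose $S\subset I$ in the pieces with $\kappa_k=\lceil\log^2n\rceil$. A positive proportion of the $\kappa_k$ are non-zero. Let $U$ be the union of the first $\sqrt n/s$ sets $I_k$ with $\kappa_k\ge1$. There is then $0<c<1/8$, independent of $n$, such that $t_k\le n-2cn$ for the pieces meeting $U$ and for all earlier pieces of that half.

Finally, add a vertex $h$ adjacent to all of $U$ and to three new leaves. Give these four vertices, as heights, the central and leaf entries of $M^*$ increased by $n+\lfloor\lambda\rfloor$. On the other vertices let $d$ be the diagonal of $B_0=L+\mathcal M+\kappa$. Then $d-m=\kappa-\one_U$ on $I$, and the vertices outside $I$ have valence $O(\sqrt n)$. Let $P$ consist of all leaves, including their copies in the pieces numbered $0$. Statement 1) holds once $K$ is large in terms of $s$ and $r$.

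\emph{Step 3: approximate eigenfunctions.} In the following list of model vectors $f$ and model values $\nu$, $v$ is a normalized eigenvector of the indicated broom and $\theta$ is its eigenvalue.
\begin{enumerate}
\item[(a)] On piece $k\ge1$: $f=v$, for $M$ if $k$ is even and for $M^+$ if $k$ is odd, and $\nu=t_k+\kappa_k+\theta$.
\item[(b)] On piece $0$: $f=v\otimes\varphi$ for $M$, where $\Delta_F\varphi=\tau\varphi$, $\tau>0$, $\|\varphi\|=1$, and $\nu=t_0+\tau+\theta$.
\item[(c)] On piece $0$: $f=v\otimes r^{-1/2}\one$ for $M^\circ$, and $\nu=t_0+\theta$.
\item[(d)] $f=v$ for $M^*$, in the basis formed by $\psi_-$, the three new leaves and $\delta_h$, and $\nu=n+\lfloor\lambda\rfloor+\theta$.
\end{enumerate}
The list has one entry fewer than the number of vertices. By Step 1 and the formulas for $t_k$, the model values have distance at least $1/C$ from each other and from $\mathbf Z$. We claim that for each entry there is a function $\tilde f$ with
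\begin{equation}\label{quasi}
\|\tilde f-f\|+\|(B-\nu)\tilde f\|\le Cr^{-1/2}+o(1).
\end{equation}

We first treat (a), (b) and (c) with $B_0$ in place of $B$. In case (a), put $\beta=v(I_k)/|X_{k-1}|$ and $\tilde f=v-\beta\one_{X_{k-1}}$. With $s'=s$ for odd $k$ and $s'=0$ for even $k$,
\[ (B_0-\nu)\tilde f=-\beta(\mathcal M+\kappa-\kappa_k-\theta+s')\one_{X_{k-1}}. \]
On functions which are supported in $I$ and constant on each $I_k$, the operator $\mathcal M$ has norm at most $1$. Also $\|\beta\one_{X_{k-1}}\|\le C(r+k)^{-1/2}$, and $\kappa$ enters only when $k>p/2$. This gives the estimate. In case (b), $f$ is an exact eigenfunction.

In case (c), $(B_0-\nu)f=u$ is a multiple of $\one_{I_0}$ with $\|u\|\le C$. Its coefficients on the normalized $\chi_k$ and on $\psi_\pm$ are at most $Cr^{-1/2}$, and the corresponding eigenvalues in this half are distinct integers. Hence $f_1=(L-\nu)^{-1}u$ satisfies $\|\mathcal Mf_1\|\le\|f_1\|\le Cr^{-1/2}$. On the support of $\kappa$, only $\psi_\pm$ and the $\chi_k$ with $k>p/2$ contribute to $f_1$, so $\|\kappa f_1\|=O(n^{-1/2}\log^2n)$. Take $\tilde f=f-f_1$.

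Passing from $B_0$ to $B$ adds the term $-\tilde f(U)\delta_h$. If $\nu\le n-cn$, we cancel it by adding $\tilde f(U)\delta_h/(d(h)-\nu)$ to $\tilde f$. As $\tilde f(U)=O(n^{1/4})$, the remaining error is $O(n^{-1/2})$. If $\nu>n-cn$, we are in case (a), with a piece which comes after $U$ or lies in the second half. Then $\tilde f(U)=O(n^{-1/2})$.

In case (d), let $\alpha$ and $\beta$ be the coefficients of $\psi_-$ and $\delta_h$ in $f$. Since $\psi_-(U)=1$,
\[ (B-\nu)f=u=\alpha(\mathcal M+\kappa-\lambda)\psi_--\beta(\one_U-\psi_-),\qquad \|u\|=O(n^{1/4}). \]
By (\ref{mean}), $\la u,\psi_-\ra=O(n^{-1/2})$. The other normalized eigenfunctions in our system for $L$ with eigenvalue above $n-cn$ have $\ell^1$ norm $O(1)$ and are $O(1/n)$ on $U$. So the coefficients of $u$ on them are $O(n^{-1/2}\log^2n)$. Thus $f_1=(L-\nu)^{-1}u$ has norm $O(n^{-1/2}\log^2n)$. Since $(B-\nu)(f-f_1)=-(\mathcal M+\kappa)f_1+f_1(U)\delta_h$, this proves (\ref{quasi}).

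\emph{Step 4: conclusion.} We have $\|B\psi_+\|=O(\log n)$, so $B$ has an eigenvalue of size $O(\log n)$. For large $r$ and $n$, (\ref{quasi}) gives a different eigenvalue near each model value. By counting dimensions, these are all the eigenvalues. This proves 3), and shows that each $e_j$ lies, up to sign, within $Cr^{-1/2}+o(1)$ of its model vector $f_j$. The gap of order $n$ above the lowest eigenvalue and (\ref{mean}) give 2), with errors $O(\log^2n/n)$.

Let $Q_i$ be the form of Lemma \ref{broom} on the appropriate leaves. In cases (b) and (c) it is applied to the component along $\varphi$ or $r^{-1/2}\one$. Then $Q_i(f_j)=\delta_{ij}$, and by orthogonality $\sum_i|Q_i(f,f')|\le C\|f\|\|f'\|$. So 4) follows by choosing first $r$ and then $K$ large in terms of $s$.
\end{proof}

\section{Long Edges}
\subsection{Systems and Configurations}
From now on $\ep=10^{-4}$, and $C,c$ are positive absolute constants. Let $\ell_0$ exceed a sufficiently large absolute constant. We use this without further mention to absorb constants into small powers. Fix an integer $E_0\ge e^{\ell_0}$ and a non-decreasing $1$-Lipschitz function $\ell$ on $\mathbf R$ with $\ell_0\le\ell(E)\le\ell_0+\log\max\{1,E\}$.

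The \emph{reservoir} consists of one isolated vertex $z$ of height $z$ for every integer $z\ge E_0$. We regard each such vertex as a port with $K=1$. To the reservoir we add finitely many blocks, of sizes $n_1\ge E_0^2$ and $n_{k+1}\ge n_k^2$. For a block of size $n$, put $\omega=|S|^2/n^2$ and let $g_*$ be the least power of $2$ with $g_*\ge n^{0.9}$. We require that
\begin{equation}\label{req}
\lambda\le\log n,\qquad K\le\ell(n/4)^\ep,\qquad\lambda'=\lambda+2\omega/g_*.
\end{equation}
The \emph{span} of a port $x$ is the point $d(x)$. The span of any other vertex of a block of size $n$ is the interval $[0,2n]$.

Let $H_0=d-A\ge0$ on this disjoint union, with normalized eigenfunctions $e_i$, each supported in one component, and eigenvalues $\nu_i$. An index $i$ is \emph{low} if it belongs to the lowest eigenvalue of a block, and \emph{regular} otherwise. Two regular eigenvalues within distance $1$ of a number $\mu$ differ by at least $\ell(\mu)^{-\ep}$. We attach the following data to the indices.
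\begin{itemize}
\item For regular $i$, let $\omega_i=1$ and let $g_i$ be the least power of $2$ with $g_i\ge\ell(\nu_i)$. The form $Q_i$ is that of Proposition \ref{block}, or $f(z)^2$ for the reservoir vertex $z$.
\item For low $i$, let $\omega_i=\omega$, $g_i=g_*$ and $Q_i(f)=f(S)^2/n$.
\item Let $\sigma_i=\nu_i$ in the reservoir and $\sigma_i=2n$ in a block of size $n$.
\end{itemize}

A \emph{link} has a finite set of vertices $w$ as its \emph{source}, a power $R$ of $2$ as its \emph{scale}, an integer $b\ge0$ as its \emph{base}, and a residue modulo $\lceil R^{0.001}\rceil$ as its \emph{label}. Its \emph{admissible tips} are the reservoir vertices
\[ z=b+k\lceil R^{0.97}\rceil,\qquad k\text{ congruent to the label},\qquad|z-b-R|\le R/10. \]
Consecutive admissible tips are at most $R^{0.972}$ apart. Once a tip is chosen, we join it to every vertex of the source. There will be three kinds of links.

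\emph{Relay links.} Let $R_0$ be the largest power of $2$ not exceeding $E_0$, and let $R_{k+1}=R_k^{1/\ep}$. Let $k(i)$ be the least $k$ with $\sigma_i\le R_k$, and put $Q_i^k=Q_i$ for $k\le k(i)$. For $k>k(i)$ we obtain $Q_i^k$ from $Q_i^{k-1}$ as follows. For each term $qf(u)f(v)$, with its factors in a fixed order, we introduce a link with source $u$, scale $R_k$, base $\lfloor\nu_i\rfloor$ and a fixed admissible tip $y$. We then replace the term by
\begin{equation}\label{relay}
q\,y\,f(v)f(y)+q\,|u\cap v|\,f(y)f(y).
\end{equation}
For $k\ge k(i)$, the form $Q_i^k$ has at most $R_k$ terms, the absolute values of its coefficients sum to at most $R_k^2$, and its vertices have spans in $[0,2R_k]$. None of these vertices occurs in $Q_i^{k'}$ for $k'\ge k+2$. In each term, $u$ and $v$ are equal or disjoint. Polarizing term by term, we can write
\[ Q_i^k(f)=\sum_wq_wf(w)^2 \]
with at most three squares for each term.

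\emph{Sliding links.} A \emph{digit} is a pair $(i,g)$, where $g\ge g_i$ is a power of $2$. Its \emph{time} is $\nu_i+g/2$. Let $k\ge0$ be the least integer with $g<R_{k+2}$. For each square $q_wf(w)^2$ of $Q_i^k$, the digit has a link with source $w$ and base $\lfloor\nu_i\rfloor$. Its scale is $R=g$, unless $i$ is low and $k\le k(i)$. In that case the scale is $R=ng\ge n^{1.9}$, and we call the link \emph{heavy}.

\emph{Filling links.} We allow finitely many further links, at most one of each scale. They have base $0$, fixed tips, and sources of at most two vertices with spans in $[0,R^\ep]$.

\begin{lemma}\label{book}
\begin{enumerate}
\item[1)] For every link, $R\ge\ell(b)$, the spans of the source lie within $R^{0.6}$ of $b$, and every block meeting the source has $K\le R^\ep$. Either $b\le R^\ep$, or these spans lie within $2R^\ep$ of $b$.
\item[2)] If a link is not heavy, then its source has at most $2R^\ep$ vertices. Every sliding link satisfies $|q_w|R\le g^{1+2\ep}$.
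\item[3)] At most $R^{5\ep}$ links of scale $R$ have their bases in a given interval of length $2R^{2\ep}$. A vertex lies in at most $2R^{5\ep}$ sources of scale $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For sliding links with $i$ regular and $k\le k(i)$, we have $K\le\ell(\nu_i)^\ep\le R^\ep$. Statements 1) and 2) then follow from Proposition \ref{block}. The interval in 3) accounts for at most $CR^{3\ep}$ such indices, each with at most $3R^\ep$ links. For heavy links use $n\le R^{1/1.9}$ and $q_w=1/n$; there are at most $\log R$ of them. The remaining sliding links and the relay links have $\sigma_i\le R^\ep$, spans in $[0,2R^\ep]$ and coefficients at most $R^{2\ep}$. There are at most $R^{2\ep}$ such indices, each with at most $4R^\ep$ links of scale $R$. The last claim in 3) follows from the first and from 1).
\end{proof}

By 3), we can assign the labels one at a time so that links of the same scale $R$ whose bases differ by at most $R^{2\ep}$ have different labels. We call the resulting structure a \emph{system}. Blocks and filling links can be added to a system without changing the existing labels or fixed tips.

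\begin{definition}
A \emph{configuration} assigns a value $\xi_{i,g}\in[-1,1]$ to every digit. The tip of a sliding link of $(i,g)$ is then the admissible tip nearest to
\[ b+R+\xi_{i,g}\,q_wR^2g^{-1.01}, \]
the smaller one being taken if there are two.
\end{definition}
The last summand is at most $g^{-0.009}R$ in absolute value. Let $W_R$ be the adjacency operator of the links of scale $R$, and put $W=\sum_RW_R$ and $H=H_0-W$. We also use $H$ to denote the configuration. Sums over $R$ and $g$ always run over powers of $2$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[1)] Let $z$ be an admissible tip of a link with scale $R$ and base $b$. Suppose that an edge of another link, of scale $R'$, joins $z$ to $x$. Then the span of $x$ has distance at least $\frac12\max\{R,R'\}^{0.97}$ from $b$. In particular, there are no multiple edges.
\item[2)] $\|W_R\|\le R^{0.265}$. Hence a vertex meets at most $R^{0.53}$ edges of scale $R$.
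\item[3)] If filling links are not counted at their sources, then $m(x)\le d(x)$ for all $x$, and $m(z)\le z/2$ in the reservoir.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1), if $z$ lies in the source of the other link, then $x\ge b+0.8(R+R')$. Otherwise $z$ is its tip, and the span of $x$ lies within $R'^{0.6}$ of its base $b'$. If $R\ne R'$, then $|b-b'|\ge0.35\max\{R,R'\}$. If $R=R'$, then $b-b'$ is a multiple of $\lceil R^{0.97}\rceil$. It is not zero, since otherwise the two links would have the same base and the same label.

The last argument also shows that at most $R^{0.03}$ links of scale $R$ share a tip. By Lemma \ref{book}, the links which are not heavy contribute at most $R^{0.04}$ to $\|W_R\|$. Each heavy link contributes at most $\sqrt n\le R^{1/3.8}$. This proves 2).

For 3), a vertex $z$ is a tip only at scales $R\le2z$, which gives at most $Cz^{0.53}$ edges. A vertex of $Q_i$ no longer occurs from $Q_i^{k(i)+2}$ on, so it is used by at most $C\log\sigma_i$ digits of $i$. Similarly, the tip $y$ of a relay link is used by at most $C\log y$ digits of the index concerned, and different relay links have different tips. A port occurs in at most $CK^2$ of the forms $Q_i$. So a port $x$ lies in at most $CK^3\log d(x)$ sources of relay and sliding links, and a vertex of $S$ lies in at most $C\log n\le\log^2n$. No other vertex lies in such a source.
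\end{proof}

\subsection{Decay of Eigenfunctions}
For real $\mu$ let $\rho=1+|H_0-\mu|$.

\begin{lemma}\label{decay}
Let $Z$ be a set of vertices whose spans have distance at least $D\ge1$ from $\mu$. Suppose that every block meeting $Z$ has $K\le R^\ep$, where $R\ge1$. Then
\begin{equation}\label{tail0}
\|\one_Z\rho^{-\theta}\|\le CR^\ep D^{-\theta}\qquad(0\le\theta\le1).
\end{equation}
Furthermore,
\begin{equation}\label{small}
\|\rho^{-\theta}W\rho^{\theta-1}\|\le C\ell(\mu)^{-0.03}\qquad(0.3\le\theta\le0.7).
\end{equation}
\end{lemma}
\begin{proof}
By interpolation it suffices to prove (\ref{tail0}) for $\theta=1$, one component at a time. At ports, use $(d-\mu)f=(H_0-\mu)f+Af$ and $\|\one_PA\|\le K$. If $Z$ contains any other vertex of a block, then the whole spectrum of that block has distance at least $D$ from $\mu$.

Every edge of scale $R$ has an end whose span has distance at least $c\max\{R,\ell(\mu)\}$ from $\mu$. Indeed, the spans of the two ends are at least $0.8R$ apart. If $R<\ell(\mu)/4$, then $\mu-b\ge\ell(\mu)-\ell(b)\ge\frac34\ell(\mu)$, and the end in the source will do. With $Z$ the set of these ends, $W_R=\one_ZW_R+\one_{Z^c}W_R\one_Z$. So the left side of (\ref{small}) is at most $C\sum_RR^{0.27}\max\{R,\ell(\mu)\}^{-0.3}$, which gives the claim.
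\end{proof}

By (\ref{small}) with $\mu=0$, the form sum $H=H_0-W$ is self-adjoint with compact resolvent. The Neumann series for $(H+1)^{-1}$ shows that its eigenfunctions lie in the domain of $\rho^{0.7}$. If $H\phi=\mu\phi$ and $\|\phi\|=1$, then $(H_0-\mu)\phi=W\phi$ and (\ref{small}) give
\begin{equation}\label{apriori}
\|\rho^{0.7}\phi\|\le2,\qquad\|\rho^{-0.3}(H_0-\mu)\phi\|\le C\ell(\mu)^{-0.03}.
\end{equation}
Consequently, for $Z$ as in Lemma \ref{decay},
\begin{equation}\label{tail}
\|\one_Z\phi\|\le CR^\ep D^{-0.7}.
\end{equation}

These estimates remain true if some links are omitted or if $W$ is multiplied by a number in $[0,1]$. Suppose that $H$ and $H'$ differ only in edges whose tips are at least $T$. For $\mu=0$, (\ref{tail0}) gives $\|\rho^{-1/2}(W-W')\rho^{-1/2}\|\le C\sum_RR^{0.27}\max\{R,T\}^{-1/2}$. Therefore
\begin{equation}\label{res}
\|(H+1)^{-1}-(H'+1)^{-1}\|\le CT^{-0.2}.
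\end{equation}
This applies to configurations which agree before time $T$, because the tips of a digit are at least as large as its time.

\begin{definition}
A configuration is \emph{good} if, for every low index $j$, it has a simple eigenvalue $\mu_j$ with a normalized eigenfunction $\phi_j$ such that $\|\phi_j-e_j\|<n^{-0.1}$. Here $n$ is the size of the block of $j$.
\end{definition}

\begin{lemma}\label{good}
A good configuration has simple spectrum. Its remaining eigenvalues and normalized eigenfunctions can be indexed by the regular indices so that
\[ |\mu_j-\nu_j|+\|\phi_j-e_j\|\le\ell(\nu_j)^{-0.02}. \]
For low $j$ we have $|\mu_j-\nu_j|\le1/2$.
\end{lemma}
\begin{proof}
The last claim follows from (\ref{apriori}). Complete the low eigenfunctions to an orthonormal eigenbasis. Let $\phi$ be one of the added functions, $\mu$ its eigenvalue and $\ell=\ell(\mu)$. By (\ref{apriori}), the spectral component of $\phi$ where $|H_0-\mu|\ge\ell^{-\ep}/2$ has norm at most $C\ell^{\ep-0.03}$. The remaining window contains at most one regular eigenvalue. A low index $i$ in this window has block size $n\ge\ell$, and $|\la\phi,e_i\ra|\le n^{-0.1}$ since $\phi\perp\phi_i$. So these indices contribute at most $2\ell^{-0.1}$ in norm. Hence $\pm\phi$ is within $C\ell^{\ep-0.03}$ of a regular $e_j$, and (\ref{apriori}) bounds $|\mu-\nu_j|$.

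By orthogonality no index occurs twice, and the eigenvalues obtained are distinct. To see that every index occurs, let $E$ be a large midpoint of consecutive regular eigenvalues. By (\ref{apriori}), $E$ is not an eigenvalue of $H_0-tW$ for any $t\in[0,1]$. Thus $H_0$ and $H$ have equally many eigenvalues below $E$.
\end{proof}

\subsection{Moving the Tips}
We first show that the substitution (\ref{relay}) hardly changes the value of a form on eigenfunctions.

\begin{lemma}\label{transfer}
Let $\phi,\phi'$ be normalized eigenfunctions of two configurations of a system, with eigenvalues satisfying $|\mu-\mu'|\le1$. Then, for $k\ge1$,
\[ \sum_i|Q_i^k(\phi,\phi')-Q_i^{k-1}(\phi,\phi')|\le R_k^{-0.1}. \]
\end{lemma}
\begin{proof}
Put $R=R_k$ and consider one replacement (\ref{relay}). The eigenvalue equations at $y$ and on $v$ read
\[ (y-\mu)\phi(y)=\phi(u)+\alpha,\qquad\mu'\phi'(v)=(H_0\phi')(v)-|u\cap v|\phi'(y)-\beta. \]
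Here $\alpha$ and $\beta$ are the sums over the edges of all other links at $y$ and at $v$. Multiplying by $\phi'(v)$ and $\phi(y)$ and adding, we get
\begin{multline*}
y\,\phi(y)\phi'(v)+|u\cap v|\phi(y)\phi'(y)-\phi(u)\phi'(v)\\
=\alpha\phi'(v)-\beta\phi(y)+\phi(y)\big((H_0\phi')(v)+(\mu-\mu')\phi'(v)\big).
\end{multline*}

Expand the right side into products of values at two vertices. We claim that the spans of the two vertices are always at least $c\max\{R,R'\}^{0.97}$ apart. Here $R'$ is the scale of the edge involved, and $R'=R$ for the last term. For the last term this holds because $y\ge0.9R$, while the components of $H_0$ meeting $v$ have spans in $[0,2R^\ep]$. For $\alpha\phi'(v)$ it follows from Lemma \ref{geom}.

For $\beta\phi(y)$, consider an edge from a vertex of $v$ to a vertex $x$. If $x$ is in the source of its link, then the span of $x$ lies in $[0,2R^\ep]$. If $x$ is the tip and $R'\ne R$, then $|x-y|\ge c\max\{R,R'\}$. If $x$ is the tip and $R'=R$, then by Lemma \ref{book} the base of its link is at most $4R^\ep$. So its label differs from that of the relay link, and $|x-y|\ge R^{0.97}/2$. This proves the claim.

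One of the two vertices is therefore far from $\mu$, and by (\ref{tail}) each product is at most $C\max\{R,R'\}^{-0.678}$. A vertex meets at most $R'^{0.53}$ edges of scale $R'$, and $|v|\le R^\ep$. The coefficients in $(H_0\phi')(v)$ have total size at most $CR^{2\ep}$. So the right side is at most $R^{-0.14}$ in absolute value. Now symmetrize in $\phi,\phi'$ and sum. At most $R^{2\ep}$ indices are involved, each with coefficients of total size at most $R^{2\ep}$.
\end{proof}

\begin{lemma}\label{cross}
For two good configurations of a system and every index $j$,
\[ \sum_i\sup_k|Q_i^k(\phi_j,\phi_j')-\omega_j\delta_{ij}|\le\omega_j/500. \]
\end{lemma}
\begin{proof}
The regular indices of one component of $H_0$ satisfy
\[ \sum_i|Q_i(f,f')|\le CK^4\|\one_Pf\|\,\|\one_Pf'\|. \]
By (\ref{tail}), those of a block of size $n'>4\nu_j$ therefore contribute at most $CK^6n'^{-1.4}\le1/n'$ when $f=\phi_j$ and $f'=\phi_j'$.

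Let $j$ be regular. All components other than these blocks have $K\le\ell(\nu_j)^\ep$. For their regular indices, replacing $\phi_j$ and $\phi'_j$ by $e_j$ costs at most $C\ell(\nu_j)^{4\ep-0.02}$ in total, and leaves an error of at most $10^{-3}$ by Proposition \ref{block}. The low forms contribute at most $\sum_k\log^{-3}n_k$. By Lemma \ref{transfer}, passing from $Q_i$ to the supremum over $k$ costs at most $\sum_kR_k^{-0.1}$. All terms except $10^{-3}$ tend to zero as $\ell_0\to\infty$.

Let $j$ be low, in a block of size $n$. Then $\phi_j$ and $\phi_j'$ are within $2n^{-0.1}$ of $n^{-1/2}\one_I$, so $|Q_j(\phi_j,\phi_j')-\omega_j|\le Cn^{-0.1}$. No form $Q_i^k$ with $i\ne j$ involves a vertex of $I$. Blocks of size at most $n$ have $K\le\log n$, and larger ones were treated above. Hence $\sum_{i\ne j}|Q_i(\phi_j,\phi_j')|\le n^{-0.1}$. For the same reason, if $R_k\le n^{0.01}$, the sum in Lemma \ref{transfer} is at most $CR_k^3n^{-0.2}$. For larger $R_k$ we use that lemma. The total is at most $Cn^{-0.001}$, while $\omega_j\ge c\log^{-6}n$.
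\end{proof}

We can now prove the main estimate. It says that each digit moves its own eigenvalue by a known amount and has little effect on the others.

\begin{proposition}\label{key}
Let $(j,g)$ be a digit. Let $H,H'$ be good configurations of a system which differ in finitely many digits, all of time at least $\nu_j+g/4$. Then
\[ \Big|\mu_j'-\mu_j-\omega_j\sum_{g'}(\xi'_{j,g'}-\xi_{j,g'})g'^{-1.01}\Big|\le\frac1{10}\,\omega_jg^{-1.01}. \]
\end{proposition}
\begin{proof}
Write $\mu,\mu',\phi,\phi'$ for the eigenvalues and eigenfunctions with index $j$. Then $\la\phi,\phi'\ra\ge0.999$ and
\[ (\mu'-\mu)\la\phi,\phi'\ra=\la\phi',(W-W')\phi\ra. \]
Consider a link of a changed digit $(i,g')$, with source $w$, scale $R\ge g'$, base $b$, and tips $z$ in $H$ and $z'$ in $H'$. It contributes
\begin{equation}\label{contr}
\phi'(w)\big(\phi(z)-\phi(z')\big)+\phi(w)\big(\phi'(z)-\phi'(z')\big).
\end{equation}
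The assumption on times gives $z,z'\ge\mu+(g+R)/5$. Call the link \emph{near} if $|b-\mu|\le R^{0.95}$, and \emph{far} otherwise. This depends only on the digit, and the digits of $j$ are near.

The spans of the source of a far link have distance at least $R^{0.95}/2$ from $\mu$. If $R\le g/8$, the assumption on times makes this distance at least $g/8$. Applying (\ref{tail}) at both ends, we see that the far links contribute at most
\[ C\sum_RR^{0.27}\max\{g,R\}^{-0.7\cdot1.95}\le Cg^{-1.09}. \]

For a near link, $\nu_i-\nu_j\le g'/10$. If the link is heavy, this holds because $\nu_i\le1+\log n$. The assumption on times then gives $g'>g/4$, that is, $g'\ge g/2$. We express the values at $z$ and $z'$ by the eigenvalue equations. For $z\ne z'$, (\ref{contr}) becomes
\begin{equation}\label{mainterm}
\phi(w)\phi'(w)\Big(\frac1{z-\mu}-\frac1{z'-\mu'}\Big)
\end{equation}
plus four terms bounded by $CR^{-1}(|\phi(w)|+|\phi'(w)|)|\alpha|$. Here $\alpha$ is the sum of $\phi$ or $\phi'$ over the neighbors of $z$ or $z'$ through other links.

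Different near links of scale $R$ have no admissible tip in common, as their bases differ by less than $R^{0.97}$. By Lemma \ref{geom} and (\ref{tail}), the numbers $\alpha$ for these links form a vector with
\begin{equation}\label{alpha}
\|\alpha\|_{\ell^2}\le C\sum_{R'}R'^{0.27}\max\{R,R'\}^{-0.679}\le CR^{-0.4}.
\end{equation}
The numbers $\phi(w)$ and $\phi'(w)$ form vectors of norm at most $R^{0.265}$. So the terms containing $\alpha$ add up to at most $C\sum_{R\ge g/2}R^{-1.13}\le Cg^{-1.13}$.

By the choice of the tips and Lemma \ref{book}, the bracket in (\ref{mainterm}) equals
\[ (\xi'_{i,g'}-\xi_{i,g'})\,q_w\,g'^{-1.01} \]
up to an error of at most $C(|q_w|g'^{-1.019}+R^{-1.028})\le Cg'^{-0.018}/R$. When $z=z'$, the contribution (\ref{contr}) vanishes, and the same approximation holds with the bracket replaced by zero.

For fixed $g'$, the sum of $|\phi(w)\phi'(w)|/R$ over the links is at most $g'^{7\ep-1}$. For links with $R=g'$ this follows from Lemma \ref{book}, and each of the at most $\log g'$ heavy links gives at most $1/g'$. Altogether,
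\[ \Big|(\mu'-\mu)\la\phi,\phi'\ra-\sum_{\text{near }(i,g')}(\xi'_{i,g'}-\xi_{i,g'})\,g'^{-1.01}Q_i^k(\phi,\phi')\Big|\le Cg^{-1.017}, \]
where $k$ depends on $g'$. By Lemma \ref{cross}, replacing $Q_i^k(\phi,\phi')$ by $\omega_j\delta_{ij}$ costs at most $\frac{2}{500}\omega_j\sum_{g'\ge g/2}g'^{-1.01}\le0.02\,\omega_jg^{-1.01}$. Finally, $Cg^{-0.007}\le0.01\,\omega_j$, since $g\ge\ell_0$ always and $g\ge n^{0.9}$ for low $j$. Dividing by $\la\phi,\phi'\ra$ gives the result.
\end{proof}

The next lemma explains the choice of $\lambda'$ in (\ref{req}).

\begin{lemma}\label{start}
Let $j$ be the low index of a block built for $\lambda$. In a good configuration in which all digits of $j$ vanish, $|\mu_j-\lambda|\le\omega_jg_j^{-1.01}$.
\end{lemma}
\begin{proof}
We have $(\nu_j-\mu_j)\la\phi_j,e_j\ra=\sum e_j(w)\phi_j(z)$, where the sum runs over the links whose source meets the block. Their tips are at least $c\max\{n,R\}$. A link among them which is not heavy either has a source consisting of ports, where $\|\one_Pe_j\|\le n^{-0.99}$, or has scale $R\ge n^{1/\ep}$. By (\ref{tail}), these links contribute at most $1/n$.

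For the heavy link of $(j,g)$, (\ref{alpha}) gives $\phi_j(z)=(\phi_j(S)+\alpha)/(z-\mu_j)$ with $|\alpha|\le1$. Both $\phi_j(S)$ and $e_j(S)$ are within $2n^{0.4}$ of $|S|n^{-1/2}$, and $z-\mu_j$ equals $ng$ up to a relative error of $n^{-0.05}$. So this link contributes $\omega_j/g$ up to an error of $Cn^{-0.05}/g$. Heavy links occur for all $g_j\le g\le n^{1/\ep}$. Summing, we obtain $|\nu_j-\mu_j-2\omega_j/g_j|\le Cn^{-0.95}$. By (\ref{req}), $|\mu_j-\lambda|\le Cn^{-0.95}\le\omega_jg_j^{-1.01}$.
\end{proof}

\section{Construction of the Graph}
\subsection{Adjusting the Eigenvalues}
We first choose the parameters. If $\gap(\Lambda)=0$, fix $\ell_0$, take $E_0$ large, and let $\ell$ tend to infinity so slowly that
\begin{equation}\label{dense}
\dist(E',\Lambda)<\ell(E)^{-2}\qquad\text{for }E\ge E_0,\ |E'-E|\le1.
\end{equation}
In the other case of Theorem \ref{main}, let $\ell$ be constant, equal to a large $\ell_0\ge K(a)^{1/\ep}$, and put $\gamma(a)=\ell_0^{-2}$. Then (\ref{dense}) holds for large $E_0$. In both cases, every $\lambda\in\Lambda$ has blocks satisfying (\ref{req}) for all large powers $n$ of $4$.

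\begin{definition}
A \emph{state} consists of a system, a time $T$, a configuration $H$ whose digits of time at least $T$ vanish, and \emph{targets} $\lambda_j\in\Lambda$. Targets are given for all low indices and for all regular indices having a digit before $T$. The target of a low index is the number for which its block was built. We require that:
\begin{enumerate}
\item[(i)] every configuration which agrees with $H$ before $T$ is good;
\item[(ii)] if $j$ has a digit before $T$, and $(j,g)$ is its first digit of time at least $T$, then $|\mu_j-\lambda_j|\le\frac12\omega_jg^{-1.01}$.
\end{enumerate}
\end{definition}

Starting from a state, we go through the remaining digits in order of time. Only finitely many lie below any given time. Suppose that we have reached $(j,g)$. If $j$ has no target yet, we use (\ref{dense}) to choose $\lambda_j\in\Lambda$ within $\ell(\nu_j)^{-2}$ of the current $\mu_j$. We then set
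\begin{equation}\label{greedy}
\xi_{j,g}=(\lambda_j-\mu_j)\,g^{1.01}/\omega_j.
\end{equation}

\begin{lemma}\label{run}
All values (\ref{greedy}) lie in $[-1,1]$. After $(j,g)$ has been set, and until $(j,2g)$ is set, we have $|\mu_j-\lambda_j|\le\frac14\omega_j(2g)^{-1.01}$. The resulting configuration $H^\infty$ is good, and its eigenvalues are the targets. In particular, the targets are distinct.
\end{lemma}
\begin{proof}
We argue by induction along the digits. All configurations which occur are good by (i). If $|\xi_{j,g}|\le1$, compare the configuration just before this digit is set with any later one in which $(j,2g)$ has not been set. Proposition \ref{key} gives $|\mu_j-\lambda_j|\le\frac1{10}\omega_jg^{-1.01}$ for the later one. This is the second claim, and it implies $|\xi_{j,2g}|\le1$.

It remains to check the first digit of each index which is set in this procedure. If $g=g_j$, we use the choice of the target or Lemma \ref{start}. Otherwise $\nu_j+g/4<T$, and (ii) together with Proposition \ref{key} gives $|\xi_{j,g}|\le0.6$.

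By (\ref{res}), the configurations converge to $H^\infty$ in the norm resolvent sense. All eigenfunctions with index $j$ are close to $e_j$, so the eigenvalues with index $j$ converge as well. Their limit is $\lambda_j$.
\end{proof}

\subsection{Completion of the Proof}
The procedure above realizes some subset of $\Lambda$. We now insert the missing elements one at a time, and raise the valences to the heights.

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate $\Lambda$ as $\lambda^0,\lambda^1,\dots$ and start from the state with $T=0$ and without blocks or filling links. At stage $k=0,1,\dots$, let $H^\infty$ be obtained from the current state by Lemma \ref{run}. We choose a large time $T'>\max\{T,E_0+k+1\}$ and keep only the digits and targets set before $T'$. We then choose $n$, a power of $4$ much larger than $T'$, and enlarge the system in two ways.
\begin{itemize}
\item If $\lambda^k$ is not an eigenvalue of $H^\infty$, we add a block of size $n$ for $\lambda^k$, together with its links. All of its digits have times beyond $T'$. If $\lambda^k$ is an eigenvalue of $H^\infty$, we take $T'$ so large that it is already a target.
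\item We add filling links of scale at least $n$ until $m(x)=d(x)$ for all vertices of height at most $E_0+k$. One of them has the source $\{E_0+k,E_0+k+1\}$, and the others have a single vertex as source. This is possible by Lemma \ref{geom}.
\end{itemize}

We claim that this is a state with time $T'$ if first $T'$ and then $n$ are large enough. Let $\tilde H$ be any configuration of the new system with the chosen digits before $T'$. Let $\tilde H^-$ be the configuration of the old system with the same values of the digits. Let $B$ be the matrix of the new block, to be omitted if there is none. All new tips are at least $n/4$. By (\ref{res}), the resolvents of $\tilde H^-$ and $H^\infty$ differ by at most $CT'^{-0.2}$, and those of $\tilde H$ and $\tilde H^-\oplus B$ by at most $Cn^{-0.2}$.

If a block was added, then $\lambda^k$ has positive distance from the spectrum of $H^\infty$. For large $T'$ and $n$, the lowest eigenvalue of $B$ is thus separated from the rest of the spectrum of $\tilde H^-\oplus B$ by an amount independent of $n$ and $\tilde H$. It gives a simple eigenvalue of $\tilde H$, and its eigenfunction moves by at most a constant times $n^{-0.2}$, which is less than $n^{-0.1}$. The finitely many old low eigenvalues are simple and isolated in $H^\infty\oplus B$, uniformly for large $n$. So the strict inequalities which make $H^\infty$ good persist for $\tilde H$. This proves (i).

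For large $T'$, Lemma \ref{run} gives (ii) with $\frac14$ in place of $\frac12$ before the enlargement. Only finitely many indices are concerned, and the enlargement changes their eigenvalues by amounts tending to zero as $n\to\infty$. This proves (ii).

After stage $k$, no edge at a vertex of height at most $E_0+k$ is ever added or moved. The graphs therefore converge to a graph $G$ with $m=d$. The filling links with two-point sources connect the reservoir. Every block is connected and is linked to the reservoir. Hence $G$ is connected. By construction and Lemma \ref{run}, $j\mapsto\lambda_j$ is a bijection from the set of all indices onto $\Lambda$.

Let $\mu_j^{(k)}$ and $\phi_j^{(k)}$ belong to the state reached after stage $k$. By (ii), $\mu_j^{(k)}\to\lambda_j$. Along a subsequence, every $\phi_j^{(k)}$ converges pointwise to a function $\phi_j$ with $\|\phi_j\|\le1$ and $\Delta\phi_j=\lambda_j\phi_j$. As $e_j$ has finite support, $\la\phi_j,e_j\ra\ge1/2$. So the $\phi_j$ are non-zero eigenfunctions of the self-adjoint operator $\Delta$, and they are mutually orthogonal.

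It remains to prove completeness. Fix a vertex $x$. For large $k$,
\[ \sum_j\phi_j^{(k)}(x)^2=1,\qquad\sum_j(\mu_j^{(k)})^2\phi_j^{(k)}(x)^2=d(x)^2+d(x). \]
By the second identity, the regular indices with $\nu_j>E$ contribute at most $Cd(x)^2/E^2$ to the first sum. Only finitely many regular indices have $\nu_j\le E$. The low index of a block of size $n$ not containing $x$ contributes at most $n^{-0.2}$, and these numbers are summable. We may therefore pass to the limit and obtain $\sum_j\phi_j(x)^2=1$. Since $\|\phi_j\|\le1$, equality holds in Bessel's inequality for $\delta_x$ and the orthonormal system $\{\phi_j/\|\phi_j\|\}$. As $x$ was arbitrary, this system is a basis of $\ell^2(V)$.
\end{proof}

\begin{remark}
It is shown in \cite{KMP} that the essential spectrum is empty if $\limsup_{E\to\infty}|\{x\mid m(x)\le E\}|/E<1$. For the graphs constructed here this upper limit is at most $13$, because a block has at most $4n$ vertices, all of valence at least $n/3$. Thus, if the constant $1$ is replaced by $14$, every closed subset of $[0,\infty)$ occurs as the essential spectrum.
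\end{remark}

\begin{remark}
We have not determined the best value of $\gamma(a)$, nor whether it can be taken independent of $a$. The construction does not prescribe multiple eigenvalues on connected graphs, and it does not produce continuous spectrum.
\end{remark}

\end{document}
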